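\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{exple}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\kk}{\Bbbk}
\newcommand{\kkm}{\Bbbk\text{-Mod}}
\newcommand{\N}{\mathbb N}
\newcommand{\D}{\mathcal D}
\newcommand{\g}{\mathfrak g}
\newcommand{\GLie}{{\Gamma_{sh}^{Lie}}}
\newcommand{\LL}{\mathcal L^{Lie}_{sh}}

\begin{document}

\title[Leibniz homology as functor homology: a short proof]
{Leibniz homology as functor homology via a contracting homotopy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, over any commutative ring, of the theorem of Hoffbeck
and Vespa which identifies Leibniz homology with a Tor functor over the shuffle
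category of the Lie operad. Inverting a single term of the Leibniz differential
contracts the complexes of the projective generators.

\medskip\noindent
\textit{Mathematics Subject Classification}: 17B55, 17B01, 18G15.

\noindent
\textit{Keywords}: Functor homology, Leibniz homology, Lie operad, contracting
homotopy.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Around 2000, Pirashvili and Richter showed that several homology theories of
algebras are Tor functors over small categories. They treated $\Gamma$-homology
in \cite{PR1}, then Hochschild and cyclic homology in \cite{PR2}. Livernet and
Richter later added $E_n$-homology to the list \cite{LR}. For Lie algebras,
Hoffbeck and Vespa introduced in \cite{HV} a linear category $\GLie$, whose
morphisms are shuffling surjections decorated by the operad $Lie$, and a right
$\GLie$-module $t$. They extended Loday's Leibniz complex \cite{Loday} to all
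left $\GLie$-modules and obtained the following result.

\begin{thm*}[Hoffbeck--Vespa]
Over any commutative ring, there is an isomorphism
$$H_*^{Leib}(T)\simeq Tor_*^{\GLie}(t,T),$$
natural in the left $\GLie$-module $T$. In particular, if $\LL(A,M)$ is the
Loday functor of a Lie algebra $A$ and an $A$-module $M$, then
$$H_*^{Leib}(A,M)\simeq Tor_*^{\GLie}(t,\LL(A,M)).$$
\end{thm*}

The purpose of this paper is to give a simpler proof of this theorem.

\bigskip

All the difficulty lies in the acyclicity of the Leibniz complex of
$P_n=\GLie([n],-)$ for $n\geq 1$. In \cite[Section 4]{HV}, this complex is given
a basis of forests of left combs, which is encoded by split tuples and filtered
lexicographically. A formula for the bracket of two combs shows that the
differential respects the filtration. The graded pieces are then identified with
chain complexes of simplices, and a spectral sequence finishes the argument.

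We replace these steps by one observation. The complex is spanned by tensors of
Lie monomials in $x_0,\ldots,x_n$, and in such a tensor the letters $x_0$ and
$x_1$ lie either in different factors or in the same factor. The first term of
the differential maps the span of the tensors of the first kind isomorphically
onto the span of those of the second kind, while the other terms keep $x_0$ and
$x_1$ apart. The inverse of the first term is therefore a contracting homotopy.
The argument needs no basis, no filtration and no spectral sequence, and uses
nothing about the operad $Lie$ beyond its defining relations.

\bigskip

The proof in \cite{HV} is the only one of this theorem that we know in the
literature. Fresse \cite{Fresse} has described operadic homology as functor
homology in general. For $Lie$, his result concerns Chevalley--Eilenberg
homology and a category without the shuffle condition. One could also obtain the
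acyclicity above from the Koszul property of $Lie$ \cite{GK,FressePart}, but
this would only displace the difficulty, since the two statements are equivalent
(Remark \ref{koszul}).

Our ingredients have classical sources. Lemma \ref{separation} is a basis-free
form of the multilinear Lyndon basis theorem \cite{Reutenauer,GW}; we prove it
directly. Cancelling an invertible component of a differential is the elementary
step of algebraic Morse theory \cite{Skoldberg}. Our contribution is to notice
that one such cancellation removes the whole complex.

\bigskip

Sections 1 and 2 contain standard material and the definitions of \cite{HV},
written in terms of Lie polynomials. Section 3 reduces the theorem to the
acyclicity statement, which is proved in Section 4.

\bigskip

\textbf{Notations}:
\begin{itemize}
\item $\kk$ is a commutative ring, $\kkm$ is its category of modules, and
$\otimes$ means $\otimes_\kk$;
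\item $[n]=\{0,1,\ldots,n\}$ for $n\geq 0$;
\item $f_*$ denotes postcomposition with a morphism $f$.
\end{itemize}
As in \cite{HV}, a Lie bracket is antisymmetric but is not required to satisfy
$[a,a]=0$. No flatness assumption is made on algebras or modules.

\section{Recollections on functor homology and Lie algebras}

This section lists the general facts that we use.

\subsection{Functor homology}\label{tor}

Let $\D$ be a small $\kk$-linear category. A left (resp. right) $\D$-module is a
covariant (resp. contravariant) linear functor from $\D$ to $\kkm$. For a right
module $G$, the functors $Tor^\D_*(G,-)$ are the left derived functors of
$G\otimes_\D-$. The following properties hold as they do over a ring, see
\cite{Mitchell}.
\begin{enumerate}
\item For each object $c$, the right module $\D(-,c)$ is projective, and
$\D(-,c)\otimes_\D T\simeq T(c)$, naturally in $c$ and in the left module $T$.
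\item If $Q_*\to G$ is a projective resolution, then
$Tor_*^\D(G,T)\simeq H_*(Q_*\otimes_\D T)$, naturally in $T$.
\end{enumerate}

\subsection{Lie algebras and the Lie operad}

A Lie algebra is a $\kk$-module with a bilinear bracket satisfying
$[a,b]=-[b,a]$ and the Jacobi relation
\begin{equation}\label{jacobi}
[[a,b],c]=[[a,c],b]+[a,[b,c]].
\end{equation}
Modules over a Lie algebra $\g$ are written on the right, so that
$w\cdot[g,g']=(w\cdot g)\cdot g'-(w\cdot g')\cdot g$. Tensor products carry the
diagonal action
$$(u\otimes v)\cdot g=(u\cdot g)\otimes v+u\otimes(v\cdot g).$$
If $\g$ acts by derivations on a Lie algebra $N$, the semidirect product
$\g\ltimes N$ is the Lie algebra $\g\oplus N$ in which $\g$ and $N$ are
subalgebras and $[w,g]=w\cdot g$ for $w\in N$, $g\in\g$.

Throughout the paper, $L$ is the free Lie algebra on the letters
$x_0,x_1,x_2,\ldots$ It is spanned by the monomials, that is, the iterated
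brackets of letters, and it is graded by the number of occurrences of each
letter. For a finite non-empty set $I\subset\N$, let $Lie(I)$ be the component
of degree $1$ in $x_i$ for $i\in I$ and of degree $0$ in the other letters.
These are the components of the operad $Lie$, and the operadic composition is
substitution.

\section{Constructions associated to the Lie operad}

We recall the category and the functor defined in \cite[Section 2]{HV}.

\subsection{The shuffle category}

A \emph{shuffle partition} of $[n]$ is a partition $(I_0,\ldots,I_m)$ into
non-empty subsets such that $\min I_0<\ldots<\min I_m$. Equivalently, it is the
list of fibres of a shuffling surjection $[n]\to[m]$. Note that $0\in I_0$.

\begin{defi}
The linear category $\GLie$ has objects $[n]$ for $n\geq0$, and
$$\GLie([n],[m])=\bigoplus_{(I_0,\ldots,I_m)}
Lie(I_0)\otimes\ldots\otimes Lie(I_m),$$
the sum being over the shuffle partitions of $[n]$. The composite of
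$y_0\otimes\ldots\otimes y_m\colon[n]\to[m]$ and $z\colon[m]\to[p]$ is obtained
by substituting $y_i$ for $x_i$ in $z$, for all $i$.
\end{defi}

Thus $\GLie([n],[m])$ is a direct summand of $L^{\otimes(m+1)}$, it is zero for
$m>n$, and the identity of $[m]$ is $x_0\otimes\ldots\otimes x_m$.

\begin{defi}
For $0\leq i<j\leq m$, the morphism $d_{i,j}\colon[m]\to[m-1]$ is
$$d_{i,j}=x_0\otimes\ldots\otimes x_{i-1}\otimes[x_i,x_j]\otimes\ldots\otimes
\widehat{x_j}\otimes\ldots\otimes x_m.$$
For $m\geq1$, we set $\partial_m=\sum_{0\leq i<j\leq m}(-1)^jd_{i,j}$.
\end{defi}

\subsection{The Loday functor}

Let $A$ be a Lie algebra and $M$ an $A$-module, viewed as an abelian Lie
algebra.

\begin{defi}
The left $\GLie$-module $\LL(A,M)$ sends $[n]$ to $M\otimes A^{\otimes n}$. A
morphism $y_0\otimes\ldots\otimes y_m$ acts by
$$a_0\otimes\ldots\otimes a_n\longmapsto y_0(a)\otimes\ldots\otimes y_m(a),$$
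where $y_k(a)\in A\ltimes M$ is the value of $y_k$ at $x_i=a_i$.
\end{defi}

Here $y_0(a)$ lies in $M$ and the other $y_k(a)$ lie in $A$, because $x_0$
occurs in $y_0$. This is a functor since evaluation commutes with substitution.

\section{Leibniz homology of a $\GLie$-module}

In this section we define the Leibniz complex, state the theorem and reduce it
to a statement about the modules $P_n=\GLie([n],-)$.

\subsection{The complex}

For completeness, we include the usual proof that the Leibniz differential has
square zero (see \cite[Section 10.6]{Loday}).

\begin{lm}\label{square}
For $m\geq2$, we have $\partial_{m-1}\partial_m=0$.
\end{lm}

\begin{proof}
Define $d\colon L^{\otimes(m+1)}\to L^{\otimes m}$ by
$$d(y_0\otimes\ldots\otimes y_m)=\sum_{0\leq i<j\leq m}(-1)^j\,
y_0\otimes\ldots\otimes[y_i,y_j]\otimes\ldots\otimes\widehat{y_j}
\otimes\ldots\otimes y_m.$$
Then $\partial_{m-1}\partial_m=d^2(x_0\otimes\ldots\otimes x_m)$. By
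\eqref{jacobi}, the map $d$ commutes with the diagonal action of $L$. For
$c\in L^{\otimes m}$ and $y\in L$, isolating the terms with $j=m$ gives
$d(c\otimes y)=dc\otimes y+(-1)^mc\cdot y$. Hence, for $m\geq 2$,
$$d^2(c\otimes y)=d^2c\otimes y+(-1)^{m-1}(dc)\cdot y+(-1)^md(c\cdot y)
=d^2c\otimes y.$$
Since $d$ vanishes on $L$, the map $d^2$ vanishes on $L^{\otimes2}$, and the
lemma follows by induction.
\end{proof}

\begin{defi}
The Leibniz complex $C_*^{Leib}(T)$ of a left $\GLie$-module $T$ has $T([m])$ in
degree $m\geq0$ and differential $d=T(\partial_m)$. Its homology is denoted by
$H_*^{Leib}(T)$.
\end{defi}

For $T=\LL(A,M)$, this is by definition the complex which computes the Leibniz
homology $H_*^{Leib}(A,M)$.

\subsection{Identification with a Tor functor}

\begin{defi}
The right $\GLie$-module $t$ is the cokernel of
$$(d_{0,1})_*\colon\GLie(-,[1])\to\GLie(-,[0]).$$
\end{defi}

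\begin{thm}[{\cite[Section 3.2]{HV}}]\label{main}
There is an isomorphism
$$H_*^{Leib}(T)\simeq Tor_*^{\GLie}(t,T),$$
natural in the left $\GLie$-module $T$.
\end{thm}

\begin{proof}
By Lemma \ref{square}, the projective right modules $Q_m=\GLie(-,[m])$ and the
maps $(\partial_m)_*$ form a complex $Q_*$. As $\partial_1=-d_{0,1}$, we have
$H_0(Q_*)=t$. The value of $Q_*$ at $[n]$ is $C_*^{Leib}(P_n)$. This complex is
concentrated in degree $0$ if $n=0$, and it is acyclic if $n\geq1$ by
Proposition \ref{contractible} below. So $Q_*$ is a projective resolution of
$t$, and Section \ref{tor} gives
$$Tor_*^{\GLie}(t,T)\simeq H_*(Q_*\otimes_{\GLie}T)\simeq H_*^{Leib}(T),$$
naturally in $T$.
\end{proof}

The second formula of the introduction is the case $T=\LL(A,M)$.

\section{Contraction of the complexes of the projective generators}

It remains to establish the following statement.

\begin{prop}\label{contractible}
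For $n\geq1$, the complex $C_*^{Leib}(P_n)$ is contractible.
\end{prop}

We first show that the letters $x_0$ and $x_1$ of a multilinear Lie polynomial
can be moved, in a unique way, to opposite sides of the outer bracket. This lets
us invert $d_{0,1}$ on one part of the complex, which gives the homotopy.

\subsection{Separation of two letters}

\begin{lm}\label{separation}
Let $I\subset\N$ be a finite set containing $0$ and $1$. The map
$$\bigoplus_{\substack{I=J\sqcup K\\ 0\in J,\ 1\in K}}Lie(J)\otimes Lie(K)
\longrightarrow Lie(I),\qquad u\otimes v\longmapsto[u,v],$$
is an isomorphism.
\end{lm}

\begin{proof}
\emph{Surjectivity.} We use induction on $|I|$. Let $[a,b]$ be a monomial of
$Lie(I)$. If $x_0$ and $x_1$ occur on different sides of this bracket, as they
must when $|I|=2$, then $[a,b]$ is in the image by antisymmetry. Otherwise, up
to a sign, we may assume that both occur in $a$. By induction, $a$ is a sum of
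brackets $[u,v]$ with $x_0$ in $u$ and $x_1$ in $v$, and each
$$[[u,v],b]=[[u,b],v]+[u,[v,b]]$$
is in the image.

\emph{Injectivity.} We map $L$ to a Lie algebra in which the bracket of $u$ and
$v$ is $u\otimes v$. Let $\g$, $U$ and $V$ be the components of $L$ of bidegree
$(0,0)$, $(1,0)$ and $(0,1)$ in $(x_0,x_1)$. Then $\g$ is a subalgebra, and $U$
and $V$ are $\g$-modules. On the $\g$-module
$$N=U\oplus V\oplus(U\otimes V),$$
set $[u,v]=-[v,u]=u\otimes v$ for $u\in U$ and $v\in V$, and let all other
brackets between summands be zero. Double brackets vanish, so $N$ is a Lie
algebra. The definition of the diagonal action says that $\g$ acts on $N$ by
derivations.

Since $L$ is free, there is a morphism of Lie algebras
$\varphi\colon L\to\g\ltimes N$ with $\varphi(x_i)=x_i$ for all $i$. It fixes
every monomial of $\g$, $U$ or $V$. Indeed, such a monomial is built using only
brackets of an element of $\g$, $U$ or $V$ with an element of $\g$, and these
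brackets are the same in the two algebras. Therefore
$$\varphi([u,v])=u\otimes v\qquad\text{for } u\in U,\ v\in V,$$
and the bracket $U\otimes V\to L$ is injective. The map of the lemma is its
restriction to a direct summand of $U\otimes V$.
\end{proof}

\begin{rem}
The same proof works for any two letters. Iterating the lemma with the two
smallest letters at each step produces the Lyndon basis of $Lie(I)$, in the form
recalled in \cite[Section 5]{GW}. Conversely, the existence of that basis
implies the lemma.
\end{rem}

\subsection{Decomposition of the complex}

Fix $n\geq1$ and write $C_m=C_m^{Leib}(P_n)=\GLie([n],[m])$. In a shuffle
partition $(I_0,\ldots,I_m)$ of $[n]$, the element $1$ belongs to $I_0$ or to
$I_1$, because the minima of the blocks increase. Hence
$$C_m=X_m\oplus Y_m,$$
where $X_m$ collects the summands with $1\in I_0$, and $Y_m$ those with
$1\in I_1$. In particular $Y_0=0$.

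\begin{lm}\label{faces}
Let $m\geq0$.
\begin{enumerate}
\item[(i)] The map $(d_{0,1})_*$ restricts to an isomorphism
$\beta\colon Y_{m+1}\to X_m$.
\item[(ii)] For $(i,j)\neq(0,1)$, the map $(d_{i,j})_*$ sends $Y_{m+1}$ into
$Y_m$.
\end{enumerate}
\end{lm}

\begin{proof}
(i) The map $(d_{0,1})_*$ brackets the first two factors, so it merges the first
two blocks and sends $Y_{m+1}$ into $X_m$. Fix a partition $(I_0,\ldots,I_m)$
indexing a summand of $X_m$. The summands of $Y_{m+1}$ sent to it are indexed by
the partitions
$$(J,K,I_1,\ldots,I_m)\qquad\text{with } I_0=J\sqcup K,\ 0\in J,\ 1\in K.$$
All of these are shuffle partitions, since $\min J=0$ and $\min K=1$. On the sum
of these summands, $(d_{0,1})_*$ is therefore the isomorphism of Lemma
\ref{separation} for $I_0$, tensored with the identity of
$Lie(I_1)\otimes\ldots\otimes Lie(I_m)$.

(ii) Here $j\geq2$, so $x_0$ and $x_1$ remain in the factors numbered $0$ and
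$1$.
\end{proof}

\subsection{The contracting homotopy}

\begin{proof}[Proof of Proposition \ref{contractible}]
Define $h\colon C_m\to C_{m+1}$ by
$$h=-\beta^{-1}\ \text{ on }X_m,\qquad h=0\ \text{ on }Y_m,$$
and set $e=dh+hd$. Let $y\in Y_{m+1}$. By Lemma \ref{faces},
$$dy=-\beta y+y'\qquad\text{with } y'\in Y_m.$$
Thus $e(y)=h(dy)=y$, so $e$ is the identity on $Y_*$. Since $d^2=0$, the map $e$
commutes with $d$. It therefore fixes $dy$, and hence also $\beta y=y'-dy$. As
$\beta$ is surjective, $e$ is the identity on $X_*$ as well. We conclude that
$dh+hd=\mathrm{id}$.
\end{proof}

This completes the proof of Theorem \ref{main}.

\begin{exple}
Let $n=2$ and $c=[x_0,x_1]\otimes x_2\in X_1$. Then
$hc=-x_0\otimes x_1\otimes x_2$ and
$$dc=-[[x_0,x_1],x_2]=-[[x_0,x_2],x_1]-[x_0,[x_1,x_2]].$$
We obtain
\begin{align*}
dhc&=c-[x_0,x_2]\otimes x_1-x_0\otimes[x_1,x_2],\\
hdc&=[x_0,x_2]\otimes x_1+x_0\otimes[x_1,x_2],
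\end{align*}
and the sum of these two elements is $c$.
\end{exple}

\begin{rem}\label{koszul}
The blocks of a partition can be listed by increasing minima in exactly one way.
So $y_0\otimes\ldots\otimes y_m\mapsto y_0\wedge\ldots\wedge y_m$ identifies
$C_*^{Leib}(P_n)$, up to a shift, with the part of the Chevalley--Eilenberg
complex of $L$ which is multilinear in $x_0,\ldots,x_n$. This is a Koszul
complex of the operad $Lie$ in arity $n+1$. The argument above thus also
reproves the Koszul property of $Lie$ \cite{GK,FressePart}, without the
Poincar\'e--Birkhoff--Witt theorem, the homology of partition posets or
Gr\"obner bases.
\end{rem}

\end{document}
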